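\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\rem{\noindent\textbf{Remark: }}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\newcommand\ord{\operatorname{ord}}
\newcommand\Aut{\operatorname{Aut}}

\title{Analytic linearization of generalized semi-standard maps with
arbitrary coefficients: radius of convergence and Brjuno sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We study the radius of convergence $\rho$ of the
linearization of a semi-standard map whose forcing is a trigonometric
polynomial with $s$ positive modes. Chavaudret and Marmi bounded $\rho$ from
above when the arguments of the coefficients are aligned. We prove an upper
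bound without any assumption on the coefficients:
$\ln\rho\le C-\varepsilon\sum_j q_j^{-\tau}\ln q_{j+1}$ for every
$\tau>5s+1$, where the $q_j$ are the continued fraction denominators of the
frequency. Any $\tau>2$ is allowed for algebraic coefficients, and any
$\tau>1$ for almost all coefficients. The proof rests on the $\ell$-adic
valuations of the resonant terms. We also show that the sharp estimate by a
Brjuno sum holds on average over the arguments, that it holds on an open set
of real polynomials, and that it fails for an explicit polynomial with two
modes.

\section{Introduction}

Let $\K$ be a set of $s\ge1$ positive integers, with smallest element
$\kappa_0$ and largest element $N$. Let $A(x)=\sum_{k\in\K}a_ke^{ikx}$ with
$a_k\in\mathbb C^*$. We are concerned with the system
\begin{equation}\label{system}
\left\{\begin{array}{l}
x_{n+1}=x_n+y_n+A(x_n)\\
y_{n+1}=y_n+A(x_n),
\end{array}\right.
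\end{equation}
which is the semi-standard map when $A(x)=e^{ix}$. In the variables
$(e^{ix},e^{iy})$ it extends to $\mathbb C^2$ and fixes the points
$(0,\lambda)$. Take $\lambda=e^{2\pi i\alpha}$ with $\alpha$ irrational. The
linearization at $(0,\lambda)$ parametrizes an invariant curve on which the
system acts as $z\mapsto\lambda z$. Its first component is $ize^{\Phi(z)}$,
where $\Phi(z)=\sum_{n\ge1}\phi_nz^n$ is the unique formal solution of
\begin{equation}\label{main}
2\Phi(z)-\Phi(\lambda z)-\Phi(\lambda^{-1}z)=f(ze^{\Phi(z)}),\qquad
f(w)=\sum_{k\in\K}c_kw^k,\quad c_k=-i^{k+1}a_k.
\end{equation}
Let $\rho$ be the radius of convergence of $\Phi$. We assume throughout that
$d=\gcd\K$ equals $1$. For general $d$, all statements hold with
$(\K,\alpha,\rho)$ replaced by $(\K/d,d\alpha,\rho^d)$ and $c_k$ by $dc_k$.
Equation \eqref{main} and this reduction are checked in the appendix.

\bigskip\noindent
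Let $p_j/q_j$ be the convergents of $\alpha$, with $q_0=1$, and let
$B(\alpha)=\sum_{j\ge0}q_j^{-1}\ln q_{j+1}$ be the Brjuno sum. For the
semi-standard map, $\ln\rho+2B(\alpha)$ is bounded, by the work of Marmi
\cite{M} and Davie \cite{D}. Chavaudret and Marmi \cite{CM} obtained
$\ln\rho\ge-2B(\alpha)-C$ for every $A$. Their upper bound, like the earlier
ones, uses the positivity of all the terms contributing to $\phi_n$. It
requires that $c_k=|c_k|e^{ik\varphi}$ for some $\varphi$, in which case we
call $A$ \emph{aligned}. This is a condition of real codimension $s-1$.

\bigskip\noindent
For non-aligned coefficients, P\'erez-Marco's method \cite{PM} shows that for
each fixed non-Brjuno $\alpha$, the series diverges outside a pluripolar set
of coefficients. That set depends on $\alpha$, and the method says nothing
about a given $A$. For polynomials of one variable, the necessity of the
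Brjuno condition is due to Yoccoz \cite{Y} in degree two. In all degrees it
was proved recently by Dudko, Luo and Zhang \cite{DLZ}, using a reduction of
Buff, Ch\'eritat and Roesch \cite{BCR}. These last two works depend on
critical points, which the invertible system \eqref{system} does not have. We
know of no earlier divergence result that applies to every $A$.

\bigskip\noindent
Let $\M$ be the additive semigroup generated by $\K$, and let $\mu(q)$ be the
least multiple of $q$ that belongs to $\M$. Put
$$
B_\M(\alpha)=\sum_{j\ge0}\frac{\ln q_{j+1}}{\mu(q_j)},\qquad
B_\tau(\alpha)=\sum_{j\ge0}\frac{\ln q_{j+1}}{q_j^{\tau}}\quad(\tau>1).
$$
We have $B_\M\le B\le\kappa_0B_\M$, and $B_\M=B$ if $1\in\K$. In the
following theorems the constants do not depend on $\alpha$, and
$\exp(-\infty)=0$. The first one is our main result.

\begin{thm}\label{T1}
Let $A$ be arbitrary and let $\tau>5s+1$. There exist $C,\varepsilon>0$ such
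that
\begin{equation}\label{two}
\exp(-2B_\M(\alpha)-C)\le\rho\le\exp(-\varepsilon B_\tau(\alpha)+C).
\end{equation}
If the $a_k$ are algebraic, this holds for every $\tau>2$. For any given
moduli $|a_k|$ and almost every choice of the arguments, it holds for every
$\tau>1$, and the exceptional null set is independent of $\alpha$.
\end{thm}

\noindent
In particular, if $\limsup_j\ln\ln q_{j+1}/\ln q_j=+\infty$, then no system
\eqref{system} is analytically linearizable with frequency $\alpha$. The next
two theorems give the sharp form of the upper bound.

\begin{thm}\label{T2}
Fix the moduli $|a_k|$, and let $\mathrm m$ be the uniform probability measure
on the arguments. There exists $C$ such that
$$
\exp(-2B_\M(\alpha)-C)\le\inf\rho\le
\Big(\int\rho^{1/2}\,d\mathrm m\Big)^2\le\exp(-2B_\M(\alpha)+C).
$$
\end{thm}

\begin{thm}\label{T3}
There exists $C$ such that
$\exp(-2B_\M(\alpha)-C)\le\rho\le\exp(-2B_\M(\alpha)+C)$ in each of the
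following cases:
\begin{enumerate}
\item[(i)] $A$ is aligned;
\item[(ii)] the $c_k$ are real, and
$c_1>4t+\sum_{k\ge2}k\max(-c_k,0)\,t^{1-k}$ for some $t>0$.
\end{enumerate}
\end{thm}

\noindent
Condition (ii) is open among real polynomials $f$ of degree at most $N$. For
$N=2$ it reads $c_1>0$, $c_2>-c_1^2/32$. One would like the conclusion of
Theorem \ref{T3} to hold for every $A$, but this is false.

\begin{thm}\label{T4}
Let $A(x)=e^{ix}+\frac i4e^{2ix}$, so that $B_\M=B$. There is $C$ such that
$\ln\rho\ge-B(\alpha)-C$ for all $\alpha=[0;2,a,1,1,1,\dots]$. Hence
$\ln\rho+2B(\alpha)\to+\infty$ as $a\to\infty$.
\end{thm}

\rem Case (i) of Theorem \ref{T3} is the case treated in \cite{CM}, where the
upper bound is stated with $B$ in place of $B_\M$. The change is necessary.
For $\K=\{2,3\}$ and $\alpha=[0;a,1,1,\dots]$ we have $B=\ln a+O(1)$ and
$B_\M=\frac12\ln a+O(1)$, so that bound is incompatible with \eqref{two}. The
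criterion for convergence in \cite{CM} is not affected.

\bigskip
\rem We do not prove that the Brjuno condition is necessary for every $A$.
That would follow from the case $\tau=1$ of \eqref{two}, which we leave open.

\bigskip\noindent
The proof of Theorem \ref{T1} goes as follows. Each rational $p/q$ gives a
sequence of resonant polynomials in the $c_k$, which must all be small if
$\Phi$ converges and $\alpha$ is very close to $p/q$. Individually they may
vanish. However, for a prime $\ell\equiv-1\pmod q$, we find $s$ of them that
are $\ell$-adically dominated by pure powers of the $s$ variables. So they
have no common zero except the origin, and Liouville's inequality makes this
quantitative. Arithmetic proofs that a resonant term does not vanish were
given by Buff, Huguin and Vivas \cite{BHV} for the maps $\omega z(1-z)$ and
$\omega ze^{-z}$, with $\omega$ a root of unity. Here we need a lower bound,
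for a family with parameters. The tree expansion and the counting of small
divisors are classical, and we follow the ideas of \cite{D,BG}. The averaging
behind Theorem \ref{T2} is a quantitative form of the argument of \cite{PM}.

\section{Notations}

We write $\|x\|$ for the distance from $x\in\mathbb R$ to $\mathbb Z$, and
$[z^n]U$ for the coefficient of $z^n$ in a series $U$. The relation
$U\succeq V$ means that $U-V$ has non-negative coefficients. The letter $C$
denotes positive constants that may depend on $A$ and $\tau$, but not on
$\alpha$ or on the rationals $p/q$. Put
$$
D_n(\alpha)=D_n=4\sin^2(\pi n\alpha),\qquad
\Psi=f(ze^\Phi)=\sum_{n\ge1}\psi_nz^n.
$$
Then \eqref{main} reads $D_n\phi_n=\psi_n$, and
$16\|n\alpha\|^2\le D_n\le\min(4,4\pi^2\|n\alpha\|^2)$. We write $c=(c_k)$ and
$c^+=(|c_k|)$.

The semigroup $\M$ contains all integers $n\ge N_0$, for some $N_0\ge1$, and
$q\le\mu(q)\le\kappa_0q$. We use the standard facts
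\begin{equation}\label{cf}
\frac1{2q_{j+1}}<|q_j\alpha-p_j|<\frac1{q_{j+1}},\qquad
\|m\alpha\|>\frac1{2q_{j+1}}\quad(0<m<q_{j+1}),
\end{equation}
and $q_{j+2}\ge2q_j$. The last inequality shows that for each $\eta>0$, the
sum $\sum_jq_j^{-\eta}\ln(2q_j)$ is bounded independently of $\alpha$.

\section{Analysis of the linearization}

\subsection{Trees}

A \emph{tree} $T$ is an isomorphism class of finite rooted trees whose nodes
$v$ carry labels $k_v\ge1$. Let $n_v$ be the sum of the labels of $v$ and of
its descendants. The \emph{size} $|T|$ is the sum of all the labels. Let
$\mathrm{ch}(v)$ be the number of children of $v$, and let $\Aut T$ be the
group of automorphisms preserving the root and the labels. If the subtrees
attached to the root are $T_1,T_2,\dots$, with multiplicities
$m_1,m_2,\dots$, then
\begin{equation}\label{aut}
|\Aut T|=\prod_i m_i!\,|\Aut T_i|^{m_i}.
\end{equation}

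\begin{lem}\label{trees}
Let $\Gamma(w)=\sum_{k\ge1}\gamma_kw^k$ be a convergent series and let $(g_n)$
be a sequence. Let $U=\sum_{n\ge1}u_nz^n$ be the formal solution of
$u_n=g_n[z^n]\Gamma(ze^U)$. Then
$$
[z^n]\Gamma(ze^U)=\sum_{|T|=n}W(T)\prod_{v\ne\mathrm{root}}g_{n_v},\qquad
W(T)=\frac1{|\Aut T|}\prod_v\gamma_{k_v}k_v^{\mathrm{ch}(v)}.
$$
Moreover $\sum_{|T|=n}|W(T)|\le C^n$, with $C$ depending only on the
$|\gamma_k|$.
\end{lem}

\dem Expand $\gamma_kz^ke^{kU}$ and argue by induction on $n$, using
\eqref{aut}. The sums $\sum_{|T|=n}|W(T)|$ are therefore the coefficients of
the solution of $U=\sum|\gamma_k|(ze^U)^k$, which converges by the implicit
function theorem. $\Box$

\bigskip\noindent
With $\Gamma=f$ and $g_n=1/D_n$, we see that $\phi_n$ is a polynomial in $c$
with non-negative coefficients. It is homogeneous of degree $n$ when $c_k$ is
given weight $k$, and it is non-zero exactly when $n\in\M$. In particular,
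replacing $c_k$ by $c_ke^{ik\varphi}$ does not change $\rho$.

\begin{lem}\label{subst}
For $\nu>0$, define a convergent series $f_\nu$ by
$f_\nu(we^{-\nu f(w)})=f(w)$. Let $\Theta=\Phi-\nu\Psi=\sum\theta_nz^n$. Then
$$
\Psi=f_\nu(ze^\Theta),\qquad \theta_n=(D_n^{-1}-\nu)\psi_n,\qquad
[w^n]f_\nu=\frac1{n\nu}[w^n]e^{n\nu f(w)}.
$$
\end{lem}

\dem If $w=ze^\Phi$, then $we^{-\nu f(w)}=ze^\Theta$. This gives the first
identity, and the second is immediate. By Lagrange inversion,
$[w^n]f_\nu=\frac1n[w^{n-1}]f'e^{n\nu f}$, which gives the third. $\Box$

\subsection{Two general estimates}

\begin{lem}\label{apriori}
We have $\rho\le C$. If $\rho>0$ and $\rho_1=\min(\rho,1)$, then
$|\phi_n|\le C\rho_1^{-n-1}$ for all $n$.
\end{lem}

\dem Let $0<r<\rho$. Denote by $\langle\cdot\rangle$ the mean on $|z|=r$, and
put $M=\langle|\mathrm{Re}\,\Phi|\rangle$. Since $\Phi(0)=0$, we have
$M=2\langle(\mathrm{Re}\,\Phi)^+\rangle$. Kolmogorov's inequality
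\cite[Theorem 4.2]{Du} states that $\langle|\Phi|^{1/2}\rangle\le CM^{1/2}$.
By \eqref{main}, it follows that $\langle|\Psi|^{1/2}\rangle\le CM^{1/2}$.

Since $f$ is a non-constant polynomial, $\ln^+|w|\le C+\ln^+|f(w)|$. Taking
$w=ze^\Phi$ gives
$$
(\mathrm{Re}\,\Phi)^+\le\ln^+(1/r)+C+2\ln(1+|\Psi|^{1/2}).
$$
By Jensen's inequality, $M\le2\ln^+(1/r)+C+4\ln(1+CM^{1/2})$. Hence
$$
|\phi_n|r^n\le2M\le C(1+\ln^+(1/r)).
$$
Since $|\phi_{\kappa_0}|\ge|c_{\kappa_0}|/4$, this bounds $r$. Letting
$r\to\rho_1$ gives the second assertion. $\Box$

\begin{lem}\label{average}
Let $P\ne0$ be a polynomial in $c$ with non-negative coefficients, of degree
at most $n$ in each variable. Then
$\int\big(P(c^+)/|P(c)|\big)^{1/(2n)}d\mathrm m\le2^s$.
\end{lem}

\dem Let $p\neq0$ be a polynomial of one variable, of degree at most $n$, with
roots $z_i=|z_i|\omega_i$, where $|\omega_i|=1$. For $|\omega|=1$,
$$
|\omega-z_i|^2=(1-|z_i|)^2+|z_i|\,|\omega-\omega_i|^2
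\ge\tfrac14(1+|z_i|)^2|\omega-\omega_i|^2.
$$
So $|p(1)/p(\omega)|\le\prod_i2/|\omega-\omega_i|$, and each factor is at
least $1$. By H\"older's inequality, the mean of $|p(1)/p(\omega)|^{1/(2n)}$
on the circle is at most the mean of $(2/|\omega-1|)^{1/2}$, which is at most
$2$.

Now pass from $c^+$ to $c$ by rotating one coordinate at a time. This writes
$P(c^+)/|P(c)|$ as a product of $s$ ratios of the above form. Integrate in the
reverse order. $\Box$

\section{The resonant polynomials}

Let $p/q$ be a reduced fraction and let $\zeta=e^{2\pi ip/q}$. Put
$g_m=1/D_m(p/q)$ if $q\nmid m$, and $g_m=0$ if $q\mid m$. Let $\Phi^0$ be the
series given by Lemma \ref{trees} for these $g_m$ and for $\Gamma=f$. For each
multiple $n$ of $q$, define
\begin{equation}\label{Pn}
P_n(c)=[z^n]f(ze^{\Phi^0})
=\sum_{|T|=n}W(T)\prod_{v\ne\mathrm{root}}g_{n_v}.
\end{equation}
This polynomial has non-negative coefficients and is weighted homogeneous of
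degree $n$.

If $q\nmid m$, then $g_m^{-1}=(1-\zeta^m)(1-\zeta^{-m})$. Both factors divide
$q=\prod_{m=1}^{q-1}(1-\zeta^m)$ in $\mathbb Z[\zeta]$. Also $|\Aut T|$
divides $n!$. Therefore
$$
\hat P_n:=n!\,q^{2n}P_n\in\mathbb Z[\zeta][c].
$$
All the conjugates of $g_m$ are bounded by $q^2$, and $q\le n$. By Lemma
\ref{trees}, for every Galois conjugate of $\hat P_n$,
\begin{equation}\label{height}
\text{the sum of the moduli of the coefficients is at most }\exp(Cn\ln2n).
\end{equation}

For a prime $\ell$, let $\ord$ be a valuation on $\overline{\mathbb Q}$ with
$\ord\ell=1$. If $\ell\nmid q$, every non-zero $g_m$ has valuation $0$. We
define the \emph{order} of a term $ac^\beta$ to be $(\ell-1)\ord a+|\beta|$,
where $|\beta|=\sum_k\beta_k$.

\begin{lem}\label{dominant}
Let $\ell>2N$ be a prime with $\ell\equiv-1\pmod q$. For $k\in\K$, put $e_k=1$
if $q\mid k$, and $e_k=\ell+1$ otherwise. Then the monomial $c_k^{e_k}$
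appears in $P_{ke_k}$, and its term has strictly smaller order than all the
other terms.
\end{lem}

\dem The labels and the non-zero $g_m$ have valuation $0$. So the contribution
of a tree $T$ to \eqref{Pn} is either zero or of order
$$
\sigma(T)=\#\{\text{nodes of }T\}-(\ell-1)\ord|\Aut T|.
$$
Let $S(m)$ be the sum of the digits of $m$ in base $\ell$. Legendre's formula
$(\ell-1)\ord m!=m-S(m)$ and \eqref{aut} give
$$
\sigma(T)=1+\sum_i\big[m_i(\sigma(T_i)-1)+S(m_i)\big].
$$
By induction $\sigma(T)\ge1$, with equality only for a single node. It follows
that $\sigma(T)=2$ exactly when $T$ consists of a root and $\ell^e$ leaves
with a common label, for some $e\ge0$.

If $q\mid k$, the single node labelled $k$ is the only tree of size $k$ with
$\sigma=1$, and we are done.

Suppose that $q\nmid k$. A tree of size $k(\ell+1)>N$ is not a single node. If
it has $\sigma=2$, then $k+k\ell=k'+k''\ell^e$ with $k',k''\in\K$. The case
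$e=0$ is excluded because $2N<\ell$. The case $e\ge2$ is excluded because
$N(\ell+1)<\ell^2$. So $e=1$, and reduction modulo $\ell$ gives $k'=k''=k$.
This unique tree contributes $c_k^{\ell+1}(kg_k)^\ell/\ell!$, which is
non-zero and has order $2$. All the other contributions have order at least
$3$. $\Box$

\bigskip\noindent
We shall use Linnik's theorem with the exponent obtained by Xylouris \cite{X}:
every reduced residue class modulo $m$ contains a prime that is at most
$Cm^5$, with $C$ absolute.

\begin{prop}\label{lower}
Let $b=5s+1$ for arbitrary $c$, and $b=2$ for algebraic $c$. There is $C$ such
that, for every reduced fraction $p/q$, some multiple $n$ of $q$ satisfies
\begin{equation}\label{Hb}
n\le Cq^b,\qquad |P_n(c)|\ge\exp(-Cq^b\ln2q).
\end{equation}
For given moduli $|c_k|$, the same holds with $b=1$ for $\mathrm m$-almost
every $c$.
\end{prop}

\dem \emph{Arbitrary coefficients.} By Linnik's theorem modulo $(2N+2)q$,
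there is a prime $\ell\equiv-1\pmod q$ with $\max(2N,q)<\ell\le Cq^5$. We
apply Macaulay's elimination method to the polynomials of Lemma
\ref{dominant}.

Let $n_*$ be the least multiple of $\kappa_0$ with $n_*\ge\sum_kke_k$, so that
$n_*\le C\ell$. Let $\mathcal E$ be the set of multi-indices $\beta$ with
$\sum_kk\beta_k=n_*$. It is non-empty, and $\#\mathcal E\le C\ell^{s-1}$. For
each $\beta\in\mathcal E$ there is an index $k$ with $\beta_k\ge e_k$. Choose
one and write
$$
Q_\beta=c^\beta c_k^{-e_k}\hat P_{ke_k}
=\sum_{\beta'\in\mathcal E}M_{\beta\beta'}c^{\beta'},\qquad
M_{\beta\beta'}\in\mathbb Z[\zeta].
$$
By Lemma \ref{dominant}, $M_{\beta\beta}\ne0$, and for $\beta'\ne\beta$,
$$
(\ell-1)\ord M_{\beta\beta'}+|\beta'|>(\ell-1)\ord M_{\beta\beta}+|\beta|.
$$
Add these inequalities along a permutation of $\mathcal E$ other than the
identity. The terms $|\beta|$ cancel. So the diagonal product has strictly
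smaller valuation than every other term of $\det M$, and $\det M\ne0$.

By \eqref{height}, in every conjugate of $M$ the moduli of the entries of each
row add up to at most $H=\exp(C\ell\ln\ell)$. Hence the conjugates of $\det M$
and the cofactors of $M$ are bounded by $H^{\#\mathcal E}$. Now $\det M$ is a
non-zero algebraic integer of degree at most $q$, so
$|\det M|\ge H^{-(q-1)\#\mathcal E}$. By Cramer's rule, for any
$\beta'\in\mathcal E$,
$$
|c^{\beta'}|\le\#\mathcal E\cdot H^{q\,\#\mathcal E}\max_\beta|Q_\beta(c)|.
$$
At the given point $c$, every monomial of degree at most $n_*$ has modulus
between $e^{-C\ell}$ and $e^{C\ell}$. Therefore
$$
\max_{k\in\K}|P_{ke_k}(c)|\ge\exp(-Cq\ell^s\ln\ell),
$$
and \eqref{Hb} follows with $b=5s+1$.

\medskip
\emph{Algebraic coefficients.} If $q\mid\kappa_0$, use
$P_{\kappa_0}=c_{\kappa_0}$. Assume now that $q\nmid\kappa_0$. Fix an integer
$J\ge3$, independent of $q$, that is divisible by all primes up to $N$ and by
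all primes above which some $c_k$ is not a unit. Put $m=Jq-1$ and
$n=\kappa_0(m+1)$, and let $\ell$ be a prime factor of $m$. Since
$\ell\nmid Jq$, each non-zero contribution to $P_n(c)$ has valuation
$-\ord|\Aut T|$.

Consider the star with $m$ leaves and all labels equal to $\kappa_0$. Its
contribution is non-zero and has valuation $-\ord m!$. We claim that
$\ord|\Aut T|<\ord m!$ for every other tree $T$ of size $n$.

The group $\Aut T$ acts faithfully on the nodes other than the root, of which
there are at most $m$. If there are fewer than $m$, the claim follows from
$\ell\mid m$. If there are exactly $m$, all the labels equal $\kappa_0$.
Suppose that the claim fails for such a tree. Then $\Aut T$ contains a Sylow
$\ell$-subgroup of the symmetric group on these $m$ nodes, and hence $m/\ell$
disjoint $\ell$-cycles. An automorphism that is a single cycle moves nodes of
one depth only, so the nodes that it moves have no children. Thus $T$ is the
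star, which proves the claim.

It follows that $P_n(c)\ne0$. For a fixed integer $J'$, the number
$(J')^n\hat P_n(c)$ is a non-zero algebraic integer of degree at most $Cq$. By
\eqref{height}, its conjugates are bounded by $\exp(Cn\ln2n)$. Its norm has
modulus at least $1$ and $n\le Cq$, so \eqref{Hb} holds with $b=2$.

\medskip
\emph{Almost all coefficients.} Let $n=\mu(q)$. Write $n$ as a sum of elements
of $\K$, and consider the chain carrying these labels. By the minimality of
$\mu(q)$, we have $q\nmid n_v$ for every node other than the root. Hence
$P_n(c^+)\ge e^{-Cn}$. By Lemma \ref{average} and Markov's inequality,
$$
\mathrm m\big\{|P_n(c)|<(2q)^{-6n}P_n(c^+)\big\}\le2^s(2q)^{-3}.
$$
These bounds are summable over the fractions $p/q$ modulo $1$. By the
Borel--Cantelli lemma, almost every $c$ belongs to only finitely many of these
sets. Almost every $c$ is also a zero of none of the polynomials
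$P_{\mu(q)}$. For such $c$, \eqref{Hb} holds with $b=1$. $\Box$

\section{An upper bound on the radius of convergence}

\subsection{Arbitrary coefficients}

\begin{lem}\label{compare}
Suppose that $\rho>0$, and let $\rho_1=\min(\rho,1)$. For every reduced
fraction $p/q$ and every multiple $n$ of $q$,
$$
|P_n(c)|\le C\,|\alpha-p/q|\,(Cq^2/\rho_1^2)^n.
$$
\end{lem}

\dem Put $\delta=|\alpha-p/q|$ and $r=\varepsilon_0\rho_1^2/q^2$, where
$\varepsilon_0>0$ is small and depends only on $A$. By Lemma \ref{apriori} we
may assume that $\sum_mm|\phi_m|r^m\le1/2$.

We work in $\mathbb C^{\mathbb Z/q\mathbb Z}$ with the supremum norm
$|\cdot|_\infty$. Let $(\Delta\xi)_j=2\xi_j-\xi_{j+1}-\xi_{j-1}$. Let $G$ be
the inverse of $\Delta$ on vectors of mean zero, extended by zero on
constants. It multiplies the vector $(\zeta^{mj})_j$ by $g_m$, so its norm is
at most $\sum_{m=1}^{q-1}g_m=(q^2-1)/12$.

For $|u|\le r$, put $\mathcal F_u(\xi)_j=f(\zeta^jue^{\xi_j})$. On the unit
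ball, $\mathcal F_u$ and its Lipschitz constant are bounded by $Cr$. For small
$\varepsilon_0$, the map $G\mathcal F_u$ is therefore a $\frac12$-contraction
of this ball. Its fixed point $\xi(u)$ is holomorphic in $u$. By uniqueness of
the formal solution, $\xi_j(u)=\Phi^0(\zeta^ju)$. Thus the mean of
$\mathcal F_u(\xi(u))$ is
$$
\mathcal P(u)=\sum_{q\mid n}P_n(c)u^n,
$$
and this series converges for $|u|<r$.

We now compare $\xi(u)$ with the true linearization. Let
$\bar\Phi(z)=\frac1q\sum_j\Phi(\zeta^jz)$. On $|z|=r$ we have
$|ze^{\bar\Phi(z)}|\ge re^{-1/2}>r/2$. By Rouch\'e's theorem, every $u$ with
$|u|\le r/2$ equals $ze^{\bar\Phi(z)}$ for some $|z|<r$. Put
$\xi'_j=\Phi(\zeta^jz)-\bar\Phi(z)$. This vector has mean zero and lies in the
unit ball. By \eqref{main},
\begin{equation}\label{approx}
\Delta\xi'=\mathcal F_u(\xi')+E,\qquad
E_j=\sum_m\big(D_m(p/q)-D_m(\alpha)\big)\phi_m(\zeta^jz)^m.
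\end{equation}
Since $|D_m(p/q)-D_m(\alpha)|\le4\pi m\delta$, we have
$|E|_\infty\le2\pi\delta$.

Applying $G$ to \eqref{approx} gives
$|\xi'-\xi(u)|_\infty\le2q^2|E|_\infty$. Taking the mean in \eqref{approx}
then gives
$$
|\mathcal P(u)|\le(1+Crq^2)|E|_\infty\le C\delta\qquad(|u|\le r/2).
$$
Cauchy's inequality concludes the proof. $\Box$

\bigskip\noindent
\textbf{Proof of the upper bound in Theorem \ref{T1}:} We may assume that
$\rho>0$. Let $b$ be the exponent in Proposition \ref{lower} and let $\tau>b$.
Apply that proposition and Lemma \ref{compare} to $p_j/q_j$. Since
$|\alpha-p_j/q_j|\le1/q_{j+1}$, we obtain
\begin{equation}\label{growth}
\ln q_{j+1}\le Cq_j^b\big(\ln2q_j+\ln(1/\rho_1)\big).
\end{equation}
Divide by $q_j^\tau$ and sum over $j$. This gives
$B_\tau(\alpha)\le C(1+\ln(1/\rho_1))$. Finally $\ln(1/\rho_1)\le C-\ln\rho$,
because $\rho\le C$. $\Box$

\bigskip
\rem Any admissible exponent $L$ in Linnik's theorem gives $Ls+1$ in place of
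$5s+1$. The other two cases of Theorem \ref{T1} do not use Linnik's theorem.

\subsection{Aligned coefficients}

In this subsection $A$ is aligned, so we may assume that all $c_k$ are
positive.

\begin{lem}\label{positive}
For all $m,n,t\ge1$,
$$
\psi_n\ge e^{-Cn}\ \text{ if }n\in\M,\qquad
\psi_{m+n}\ge\frac m{m+n}\phi_m\psi_n,\qquad
\phi_{tn}\ge\frac2t\Big(\frac{\phi_n}2\Big)^t.
$$
In particular $\rho\le(2/\phi_n)^{1/n}$ for $n\in\M$.
\end{lem}

\dem The first inequality follows by keeping one chain in Lemma \ref{trees}.
For the second, put $w=ze^\Phi$ and note that
$z\Psi'=wf'(w)(1+z\Phi')\succeq\Psi\cdot z\Phi'$.

For the third, let $Y(x)=\sum_t\phi_{tn}x^t$. Then
$$
\Psi\succeq f\big(ze^{\Phi-Y(z^n)}\big)e^{Y(z^n)}\succeq\psi_nz^ne^{Y(z^n)},
$$
because $\psi_n$ involves only the $\phi_m$ with $m<n$. Since
$D_{tn}\le t^2D_n$, it follows that $t^2\phi_{tn}\ge\phi_n[x^{t-1}]e^Y$. The
coefficients of $-2\ln(1-\phi_nx/2)$ satisfy this recurrence with equality,
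and the result follows by induction on $t$. $\Box$

\bigskip\noindent
\textbf{Proof of the upper bound in Theorem \ref{T3}(i):} As in \cite{CM}, we
pass to a rapidly increasing subsequence. Let $\Lambda=4(N_0+1)^2\kappa_0^2$,
and let $j_1<j_2<\cdots$ be all the indices $j$ with
$q_{j+1}\ge\Lambda q_j^2$. The other indices contribute a bounded amount to
$B_\M$. If there is no such index, the bound $\rho\le C$ suffices. Put
$$
m_i=\mu(q_{j_i}),\qquad Q_i=q_{j_i+1},\qquad
X_i=\frac{\ln\phi_{m_i}}{m_i},\qquad S_i=\sum_{h\le i}\frac{2\ln Q_h}{m_h}.
$$
We have $S_i\le C\ln Q_i$ and $D_{m_i}\le CQ_i^{-2}$. Since
$\ln\rho\le\ln2-X_i$, it is enough to bound $E_i=(S_i-X_i)^+$. The first
inequality of Lemma \ref{positive} gives $E_1\le C$.

Write $m_{i+1}=tm_i+r$ with $N_0\le r<N_0+m_i$. By the choice of $\Lambda$, we
have $r\le\frac12Q_i^{1/2}$, whereas $m_{i+1}\ge Q_i$. So
$tm_i\ge m_{i+1}/2$, and Lemma \ref{positive} yields
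$$
\phi_{m_{i+1}}\ge\frac{\phi_{tm_i}\psi_r}{2D_{m_{i+1}}}
\ge\frac{Q_{i+1}^2}{Ct}\Big(\frac{\phi_{m_i}}2\Big)^te^{-Cr}.
$$
Taking logarithms,
$$
X_{i+1}\ge S_{i+1}-S_i+\Big(1-\frac r{m_{i+1}}\Big)X_i-\frac1{m_i}
-CQ_i^{-1/2}.
$$
Hence $E_{i+1}\le E_i+1/m_i+CQ_i^{-1/2}\ln Q_i$. The sum of these increments
is bounded independently of $\alpha$. $\Box$

\subsection{Averages and real coefficients}

\textbf{Proof of the upper bound in Theorem \ref{T2}:} We have
$\rho(c)^{1/2}=\liminf_{n\in\M}|\phi_n(c)|^{-1/(2n)}$. By Fatou's lemma and
Lemma \ref{average},
$$
\int\rho^{1/2}d\mathrm m\le2^s\liminf_{n\in\M}\phi_n(c^+)^{-1/(2n)}
=2^s\rho(c^+)^{1/2}.
$$
It remains to apply Theorem \ref{T3}(i) to $c^+$. $\Box$

\bigskip\noindent
\textbf{Proof of the upper bound in Theorem \ref{T3}(ii):} Put
$c_*=c_1-\sum_{k\ge2}k\max(-c_k,0)t^{1-k}$ and $\nu=t/c_*$, so that
$0<\nu<1/4$. Fix $n$ and let $h_m=[w^m]e^{n\nu f}$. Then $h_0=1$, $h_m=0$ for
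$m<0$, and $mh_m=n\nu\sum_kkc_kh_{m-k}$.

We show by induction that $h_m\ge th_{m-1}$ for $1\le m\le n$. The previous
steps give $0\le h_{m-k}\le t^{1-k}h_{m-1}$ for all $k\ge1$. Therefore
$h_m\ge\frac nm\nu c_*h_{m-1}\ge th_{m-1}$, as required.

Thus $h_n>0$ for every $n$, and Lemma \ref{subst} gives $f_\nu\succeq c_1w$.
Moreover $D_n^{-1}-\nu\ge(1-4\nu)D_n^{-1}$. Expand $\Theta$ by Lemma
\ref{trees}, in which all the terms are now non-negative, and keep only the
trees whose labels all equal $1$. This shows that
$\Phi\succeq\Theta\succeq\Phi_*$, where $\Phi_*$ solves \eqref{main} for the
monomial $(1-4\nu)c_1w$. Case (i), applied to this monomial, gives the bound.
$\Box$

\section{A lower bound on the radius of convergence}

\subsection{Counting the small divisors}

The next lemma is a version of Davie's count \cite{D} that takes the semigroup
into account. Given $j\ge0$, call a node \emph{$j$-large} if
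$n_v\ge q_{j+1}/4$, and \emph{$j$-small} otherwise.

\begin{lem}\label{count}
Let $T$ be a tree of size $n$ with labels in $\M$, and let $\eta>0$.
\begin{enumerate}
\item[(a)] At most $9n(4\eta+1/q_{j+1})$ of the $j$-large nodes satisfy
$\|n_v\alpha\|<\eta$.
\item[(b)] At most $n/\mu(q_j)$ of the $j$-small nodes satisfy
$\|n_v\alpha\|<1/(4q_j)$.
\end{enumerate}
\end{lem}

\dem (a) Put $Q=q_{j+1}$. The $j$-large nodes form a subtree with at most
$4n/Q$ leaves. This subtree splits into at most $8n/Q$ chains, each of which
goes up from a leaf or a branching node and stops before the next branching
node. Along a chain the integers $n_v$ are distinct. The differences between
the largest and the smallest $n_v$ of each chain add up to at most $n$, because
they count the labels of disjoint sets of nodes. Covering the values $n_v$ of
each chain by blocks of $Q$ consecutive integers therefore takes at most
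$9n/Q$ blocks in all. By \eqref{cf}, a block contains at most $4\eta Q+1$
integers $m$ with $\|m\alpha\|<\eta$.

(b) If $m<q_{j+1}/4$ and $q_j\nmid m$, then $\|m\alpha\|>3/(4q_j)$ by
\eqref{cf}. So $q_j\mid n_v$ for each node being counted. Define the
\emph{cluster} of such a node to be its subtree, with the subtrees of its
counted descendants removed. The clusters are disjoint. The labels of each
cluster add up to a multiple of $q_j$ that lies in $\M$, and hence to at least
$\mu(q_j)$. $\Box$

\bigskip\noindent
\textbf{Proof of the lower bounds in Theorems \ref{T1}, \ref{T2} and
\ref{T3}:} Let $T$ be a tree of size $n$, and let $Z(\eta)$ be the number of
its nodes with $\|n_v\alpha\|<\eta$. Since $D_m\ge16\|m\alpha\|^2$,
\begin{equation}\label{layer}
\sum_v\ln\frac1{D_{n_v}}\le2\sum_v\ln^+\frac1{4\|n_v\alpha\|}
=2\int_0^{1/4}Z(\eta)\frac{d\eta}\eta.
\end{equation}
For $1/(4q_{j+1})<\eta\le1/(4q_j)$, Lemma \ref{count} gives
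$Z(\eta)\le n/\mu(q_j)+9n/q_{j+1}+36n\eta$. Consequently, for every $i\ge0$,
\begin{equation}\label{tail}
\int_0^{1/(4q_i)}Z(\eta)\frac{d\eta}\eta
\le n\sum_{j\ge i}\frac{\ln q_{j+1}}{\mu(q_j)}+Cn.
\end{equation}
Take $i=0$. By Lemma \ref{trees}, $|\phi_n|\le\exp(n(2B_\M(\alpha)+C))$, where
$C$ depends only on the moduli $|c_k|$. $\Box$

\subsection{A polynomial with a cancelled resonance}

\textbf{Proof of Theorem \ref{T4}:} Here $f(w)=w-w^2/4$. We apply Lemma
\ref{subst} with $\nu=1/4$. The coefficient of $w^2$ in $f_{1/4}$ is
$c_2+c_1^2/4=0$. So $\Theta$ has a tree expansion in which the label $2$ does
not occur, with
$$
g_m=D_m^{-1}-\tfrac14=\tfrac14\cot^2(\pi m\alpha).
$$
We use Lemma \ref{count} with the semigroup of all positive integers.

We have $q_1=2$, $q_2=2a+1$, and $q_{j+1}\le2q_j$ for $j\ge2$. Hence
$B(\alpha)=\frac12\ln q_2+O(1)$. The number $\delta=|\alpha-1/2|$ lies between
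$1/(4q_2)$ and $1/(2q_2)$. We bound $\prod_vg_{n_v}$ for a tree of size $n$.

Consider first the $1$-large nodes. For $\eta\ge1/(4q_2)$, Lemma
\ref{count}(a) shows that at most $72n\eta$ of them satisfy
$\|n_v\alpha\|<\eta$. For smaller $\eta$ we use \eqref{tail} with $i=2$, whose
right-hand side is at most $Cn$. As in \eqref{layer}, the product over these
nodes is at most $C^n$.

For a $1$-small node we have $n_v\delta<1/8$. Thus
$$
g_{n_v}=\tfrac14\tan^2(\pi n_v\delta)\le1\quad(n_v\text{ odd}),\qquad
g_{n_v}=\tfrac14\cot^2(\pi n_v\delta)\le\delta^{-2}\quad(n_v\text{ even}).
$$
The $1$-small nodes with even $n_v$ are those counted in Lemma \ref{count}(b).
Suppose that the labels in the cluster of such a node $v$ add up to $2$. Since
the label $2$ does not occur, the cluster consists of $v$ and a child $v'$,
with $n_{v'}$ odd and smaller than $n_v$. Then $g_{n_v}g_{n_{v'}}\le1$. In
every other cluster the labels add up to at least $4$, so there are at most
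$n/4$ such clusters. The product over the $1$-small nodes is therefore at most
$\delta^{-n/2}$.

We conclude that $|\theta_n|\le C^nq_2^{n/2}$. Since
$\Phi=\Theta+\frac14f_{1/4}(ze^\Theta)$, it follows that
$\rho\ge q_2^{-1/2}/C$. This is the required bound. $\Box$

\section{Appendix}

We check equation \eqref{main}. In the variables $X=e^{ix}$, $Y=e^{iy}$, the
system is $Y'=Y\exp(i\sum a_kX^k)$, $X'=XY'$. A curve $(h,h_2)$ with
$h(0)=0$ and $h_2(0)=\lambda$ conjugates it to $z\mapsto\lambda z$ if and only
if $h_2(z)=h(z)/h(\lambda^{-1}z)$ and
$$
h(\lambda z)\,h(\lambda^{-1}z)=h(z)^2\exp\Big(i\sum_ka_kh(z)^k\Big).
$$
Normalize $h'(0)=i$, as in \cite{CM}, and write $h=ize^\Phi$. Taking
logarithms gives \eqref{main}.

If $d=\gcd\K$ is arbitrary, let $\tilde\Phi$ solve \eqref{main} for the
frequency $d\alpha$ and the polynomial $d\sum_kc_kw^{k/d}$. Then
$\Phi(z)=\tilde\Phi(z^d)/d$ solves the original equation, so $\tilde\Phi$ has
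radius of convergence $\rho^d$.

\end{document}
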